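\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{a4wide}

\DeclareMathOperator{\bp}{bp}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Biclique partitions of complete multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bp(\lambda K_n)$ be the least number of complete bipartite graphs which together cover every edge of $K_n$ exactly $\lambda$ times.
De Caen, Gregory, and Pritikin conjectured in 1993 that $\bp(\lambda K_n)=n-1$ for every $\lambda$ and all large $n$.
In this paper, we prove the conjecture for every prime power $\lambda$.
For arbitrary $\lambda$ we prove it up to one biclique: $\bp(\lambda K_n)$ is $n-1$ or $n$ for all large $n$, and it is $n-1$ along an arithmetic progression.
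The main tool is a generalization of the Seidel matrix of a tournament which is closed under products.
\end{abstract}

\section{Introduction}
Let $\lambda K_n$ be the multigraph on $n$ vertices in which any two distinct vertices are joined by $\lambda$ edges.
A {\it biclique} is a complete bipartite graph, and $\bp(\lambda K_n)$ denotes the least number of bicliques which partition the edges of $\lambda K_n$.
The {\it conflict number} of two words $x,y\in\{0,\pm1\}^d$ is
\[
\delta(x,y)=|\{s \mid x_sy_s=-1\}|.
\]
A non-empty set $C\subset\{0,\pm1\}^d$ is called a {\it $\lambda$-code} of {\it length} $d$ if $\delta(x,y)=\lambda$ for all distinct $x,y\in C$.
A coordinate $s$ determines the biclique between the words with $x_s=1$ and those with $x_s=-1$.
Hence $\bp(\lambda K_n)$ is the least length of a $\lambda$-code with $n$ words.
Every $\lambda$-code satisfies
\begin{equation}\label{eq:bound}
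|C|\leq d+1,
\end{equation}
and we say that $C$ is {\it tight} if equality holds.
The basic problem is to decide for which $\lambda$ and $d$ there is a tight $\lambda$-code.

We recall what is known.
The theorem of Graham and Pollak \cite{GP} states that $\bp(K_n)=n-1$.
Tverberg \cite{T} gave a short proof, and Pritikin \cite{P} extended it to obtain \eqref{eq:bound} for all $\lambda$.
De Caen, Gregory, and Pritikin \cite{DGP} made the following conjecture.

\medskip
\noindent{\bf Conjecture.} {\it For every positive integer $\lambda$, we have $\bp(\lambda K_n)=n-1$ for all sufficiently large $n$.}
\medskip

\noindent
They proved it for $\lambda\leq 18$ by special constructions from design theory.
Rohatgi, Urschel, and Wellens \cite{RUW} proved the asymptotic form $\bp(\lambda K_n)=(1+o(1))n$, with an error term $O(\lambda n^{3/4})$.
To our knowledge this is the best previous bound for general $\lambda$.
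A Hadamard matrix of order $2\lambda$ or a conference matrix of order $2\lambda+2$ gives a tight $\lambda$-code, but such matrices are not known for every $\lambda$.

A {\it tournament} is an orientation of a complete graph.
Its adjacency matrix $A$ satisfies $A+A^T=J-I$, where $I$ is the identity matrix and $J$ is the all-ones matrix.
Nozaki and Suda \cite{NS} split the Gram matrix of a tournament in a complex sphere into multiples of $I$, $J$, and the {\it Seidel matrix} $\sqrt{-1}(A-A^T)$.
They found the least dimension by treating $J$ as a perturbation of rank one.
Their tight configurations are the doubly regular tournaments and the skew Hadamard matrices, and the latter arise from the former by adding one vertex.
A similar splitting appears below for the weighted tournament obtained by orienting the bicliques of a $\lambda$-code, and we also add one vertex.
In our problem no condition on the eigenvalues of the skew-symmetric part is needed.
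We introduce the notion of a skew system, which exists for every $\lambda$ (Section~\ref{sec:skew}).

For $\lambda\geq2$, put
\[
N(\lambda)=\prod_{q}(q^2-1),
\]
where $q$ runs over the maximal prime powers dividing $\lambda$. Note that $3\leq N(\lambda)\leq\lambda^2-1$.
In Sections~\ref{sec:skew} and \ref{sec:tight}, we prove the following for $\lambda\geq 2$.
\begin{enumerate}
\item $\bp(\lambda K_n)<n+\lambda^2$ for all $n$, and $\bp(\lambda K_n)=n-1$ if $n\equiv1\pmod{N(\lambda)}$.
\item $\bp(\lambda K_n)\in\{n-1,n\}$ for all $n\geq\lambda^{3\log_2\lambda+10}$.
\item If $\lambda$ is a prime power, then $\bp(\lambda K_n)=n-1$ for all $n\geq\lambda^4$.
\end{enumerate}
We also prove the conjecture for two further infinite families of $\lambda$.
We do not prove it for every $\lambda$.
For the other values of $\lambda$ one biclique remains undecided, and Theorem~\ref{thm:gcd} reduces this to the value of a single divisor of $N(\lambda)$.

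The device of completing a code by stars, which we use in Theorem~\ref{thm:almost}, is taken from \cite{RUW}.
We have not had access to \cite{DGP} itself.
We claim no novelty for Section~\ref{sec:pre}, or for the tight codes that come directly from affine planes.

\section{Results on conflict numbers}\label{sec:pre}
This section collects the elementary facts needed below.
Let $j$ denote an all-ones vector.
For a list of words, let $X$ and $Y$ be the $(0,1)$-matrices which mark the entries $1$ and $-1$, respectively, so that the words are the rows of $X-Y$.
The words form a $\lambda$-code if and only if
\begin{equation}\label{eq:code}
XY^T+YX^T=\lambda(J-I).
\end{equation}

\begin{lemma}[\cite{GP,P}]\label{lem:lower}
A $\lambda$-code of length $d$ has at most $d+1$ words.
\end{lemma}
\begin{proof}
If there are more, then some real vector $c\neq0$ satisfies $Y^Tc=0$ and $j^Tc=0$.
By \eqref{eq:code} we have $0=-\lambda c^Tc$, a contradiction.
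\end{proof}

The code consisting of the empty word is a tight $\lambda$-code of length $0$, and we call it {\it trivial}.
Let $T(\lambda)$ be the set of lengths of tight $\lambda$-codes.
Thus $\bp(\lambda K_n)=n-1$ if and only if $n-1\in T(\lambda)$.

Let $C$ be a $\lambda$-code, and let a $\lambda$-code $D_x$ be given for each $x\in C$.
Append to the coordinates of $C$ one block of coordinates for each $D_x$.
For $x\in C$ and $y\in D_x$, let $[x,y]$ be the word which begins with $x$, equals $y$ on the block of $D_x$, and is zero on the other blocks.
We say that the set of these words is obtained by {\it substituting} $D_x$ for $x$.
When $D_x$ is not specified, it is the trivial code.

\begin{lemma}\label{lem:sub}
Substitution gives a $\lambda$-code, which is tight if $C$ and all $D_x$ are tight.
In particular, $T(\lambda)$ is closed under addition.
Moreover, if a word $z'$ begins with $z$ and equals $z_x$ on the block of $D_x$, then
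\[
\delta(z',[x,y])=\delta(z,x)+\delta(z_x,y).
\]
\end{lemma}
\begin{proof}
The conflict number of $[x,y]$ and $[x',y']$ is $\delta(x,x')$ if $x\neq x'$, and $\delta(y,y')$ if $x=x'$.
There are $\sum_x|D_x|$ words.
If all the codes are tight, then the length is $|C|-1+\sum_x(|D_x|-1)=\sum_x|D_x|-1$.
The last statement is immediate from the definition.
\end{proof}

A {\it conference matrix} of order $v$ is a matrix $W$ with zero diagonal and all other entries $\pm1$ such that $WW^T=(v-1)I$.
One exists whenever $v-1$ is an odd prime power \cite{Pal}.

\begin{lemma}\label{lem:had}
If there is a Hadamard matrix of order $2\lambda$, then $2\lambda-1\in T(\lambda)$.
If there is a conference matrix of order $2\lambda+2$, then $2\lambda+1\in T(\lambda)$.
\end{lemma}
\begin{proof}
In both cases, two distinct rows are orthogonal and are both non-zero in exactly $2\lambda$ positions.
Hence their conflict number is $\lambda$.
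Change the signs of rows so that the first column is non-negative, and delete that column.
\end{proof}

\section{Skew systems}\label{sec:skew}
In this section, we construct a tight $\lambda$-code for every $\lambda$.
Let $Y$ be a $(0,1)$-matrix, and let $Z,K$ be $(0,\pm1)$-matrices, all of size $N\times N$.
We call $(Y,Z,K)$ a {\it skew system} of {\it index} $\lambda$ and {\it order} $N$ if the following hold.
\begin{enumerate}
\item[(S1)] In each position, exactly one of $Z$ and $K$ is non-zero.
\item[(S2)] $YJ=\lambda J$ and $ZY^T=\lambda I$.
\item[(S3)] $KY^T$ is skew-symmetric.
\end{enumerate}
If $A$ is the adjacency matrix of a tournament, then $(I,I,A-A^T)$ is a skew system of index $1$.
So $K$ plays the role of the Seidel matrix.

\begin{lemma}\label{lem:system}
Let $(Y,Z,K)$ be a skew system of index $\lambda$ and order $N$, and put $X=\frac12(J-Z+K)$.
Then the rows of $X-Y$ together with $j$ form a tight $\lambda$-code of length $N$.
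\end{lemma}
\begin{proof}
By (S1), $X$ is a $(0,1)$-matrix, and it vanishes wherever $Z$ is $1$.
Each row of $Y$ has $\lambda$ ones, and each diagonal entry of $ZY^T$ is $\lambda$.
Hence $Z$ is $1$ wherever $Y$ is $1$, and so $X$ and $Y$ have disjoint supports.
By (S2),
\[
2XY^T=\lambda(J-I)+KY^T.
\]
Adding the transpose and using (S3), we obtain \eqref{eq:code}.
Finally, each row of $X-Y$ has exactly $\lambda$ entries $-1$, so its conflict number with $j$ is $\lambda$.
\end{proof}

Lemma~\ref{lem:system} shows in particular that $T(1)$ consists of all non-negative integers.

\begin{lemma}\label{lem:prod}
For $i=1,2$, let $(Y_i,Z_i,K_i)$ be a skew system of index $\lambda_i$ and order $N_i$. Then
\[
Y=Y_1\otimes Y_2,\qquad Z=Z_1\otimes Z_2,\qquad K=K_1\otimes J+Z_1\otimes K_2
\]
form a skew system of index $\lambda_1\lambda_2$ and order $N_1N_2$.
\end{lemma}
\begin{proof}
If an entry of $K_1$ is non-zero, then the corresponding blocks of $Z$ and $K$ are $0$ and $\pm J$.
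Otherwise they are $\pm Z_2$ and $\pm K_2$.
This proves (S1), and (S2) is clear.
The matrix
\[
KY^T=(K_1Y_1^T)\otimes\lambda_2J+\lambda_1I\otimes(K_2Y_2^T)
\]
is a sum of two skew-symmetric matrices, which proves (S3).
\end{proof}

\begin{lemma}\label{lem:field}
For every prime power $q$, there is a skew system of index $q$ and order $q^2-1$.
\end{lemma}
\begin{proof}
Index the rows and columns by the non-zero vectors of $\F_q^2$, and let $a\cdot x$ be the standard bilinear form.
Choose a function $\varepsilon:\F_q\setminus\{0,1,-1\}\to\{\pm1\}$ with $\varepsilon(c^{-1})=-\varepsilon(c)$.
Its values sum to $0$.
If $q$ is odd, choose also $\eta:\F_q^2\setminus\{0\}\to\{\pm1\}$ with $\eta(-x)=-\eta(x)$.
Define
\[
(Y_{ax},Z_{ax},K_{ax})=
\begin{cases}
(1,1,0) & \text{if $a\cdot x=1$},\\
(0,-1,0) & \text{if $a\cdot x=0$},\\
(0,0,\eta(x)) & \text{if $q$ is odd and $a\cdot x=-1$},\\
(0,0,\varepsilon(a\cdot x)) & \text{otherwise}.
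\end{cases}
\]
Then (S1) and $YJ=qJ$ hold.
The $(a,b)$-entries of $ZY^T$ and $KY^T$ are the sums of $Z_{ax}$ and $K_{ax}$ over the line $L_b=\{x\mid b\cdot x=1\}$.

Suppose that $a$ and $b$ are linearly independent.
Then $a\cdot x$ takes each value exactly once on $L_b$, and so $(ZY^T)_{ab}=0$.
For even $q$ we have $(KY^T)_{ab}=0$.
For odd $q$ we have $(KY^T)_{ab}=\eta(x)$, where $x$ is determined by $b\cdot x=1$ and $a\cdot x=-1$.
Exchanging $a$ and $b$ replaces $x$ by $-x$, and hence $(KY^T)_{ba}=-(KY^T)_{ab}$.

Suppose that $a=cb$ with $c\neq0$. Then $a\cdot x=c$ on $L_b$.
If $c=1$, then $(ZY^T)_{ab}=q$ and $(KY^T)_{ab}=0$.
If $c\neq1$, then $(ZY^T)_{ab}=0$.
For $c\neq\pm1$ we have $(KY^T)_{ab}=q\varepsilon(c)$ and $(KY^T)_{ba}=q\varepsilon(c^{-1})=-q\varepsilon(c)$.
For $c=-1\neq1$ we have $(KY^T)_{ab}=\sum_{x\in L_b}\eta(x)$, and this sum changes sign when $L_b$ is replaced by $L_a=-L_b$.
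Therefore (S2) and (S3) hold.
\end{proof}

\begin{theorem}\label{thm:all}
Let $\lambda\geq2$ and $N=N(\lambda)$.
Then $T(\lambda)$ contains every non-negative multiple of $N$, and for every $n\geq 2$,
\[
n-1\leq\bp(\lambda K_n)\leq N\left\lceil\frac{n-1}{N}\right\rceil<n+\lambda^2.
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:prod} and \ref{lem:field}, there is a skew system of index $\lambda$ and order $N$.
The first statement follows from Lemmas~\ref{lem:system} and \ref{lem:sub}.
A non-empty subset of a $\lambda$-code is a $\lambda$-code, which gives the upper bound.
The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

From now on, for $\lambda\geq2$ we fix a skew system $(Y,Z,K)$ of index $\lambda$ and order $N=N(\lambda)$.
Let $X$ and $B$ be the matrix and the tight code given by Lemma~\ref{lem:system}.

\begin{lemma}\label{lem:regular}
For every $k\geq1$, there is a tight $\lambda$-code $B_k$ of length $(2k+1)N$ which contains $j$ and has $2k+1$ marked coordinates with the following property.
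Every word of $B_k$ other than $j$ has the entry $1$ in exactly $k$ or $k+1$ of the marked coordinates.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of a regular tournament on $2k+1$ vertices.
For example, let $i$ dominate $i+1,\ldots,i+k$ modulo $2k+1$.
Apply Lemma~\ref{lem:prod} to $(I,I,A-A^T)$ and $(Y,Z,K)$, and let $B_k$ be the code of the product.
The entries $1$ of the words other than $j$ are given by the matrix
\[
\tfrac12\bigl(J\otimes J-I\otimes Z+(A-A^T)\otimes J+I\otimes K\bigr)=A\otimes J+I\otimes X.
\]
Mark the first coordinate of each of the $2k+1$ blocks.
In the marked columns, a row of $A\otimes J$ has exactly $k$ ones, and a row of $I\otimes X$ has at most one.
\end{proof}

\section{Tight and almost tight codes}\label{sec:tight}
In this section, we treat the values of $n$ with $n\not\equiv1\pmod N$.
We first add any number $m$ of words to a suitable tight code at the cost of $m+1$ coordinates.
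We then show that no extra coordinate is needed when $\lambda$ is a prime power.

The following lemma distributes prescribed numbers of conflicts over a tight code.
For an integer $b\geq 1$, we say that $u\in\mathbb{Z}^m$ has {\it level at most $b$} if $u\in\{c,c+1\}^m$ for some integer $c$ with $0\leq c\leq b$.

\begin{lemma}\label{lem:level}
Let $m\geq1$ and $1\leq b\leq\lambda-1$, and let $u\in\mathbb{Z}^m$ have level at most $b$.
Then there are a tight $\lambda$-code $D$ and words $z_1,\ldots,z_m$ of the same length such that the following hold.
\begin{enumerate}
\item The length of $D$ is divisible by $N$, and $|D|\leq\lambda^{3\lceil\log_2b\rceil}$.
\item All entries of $z_1,\ldots,z_m$ are $0$ or $-1$.
\item For each $y\in D$, the vector $(u_i-\delta(z_i,y))_{i=1}^m$ has level at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $b$.
For $b=1$, take the trivial code and empty words.
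Let $b\geq2$.
By induction we may assume that $u\in\{b,b+1\}^m$.
Put $S=\{i\mid u_i=b+1\}$ and $k=\lfloor b/2\rfloor$, and consider the code $B_k$ of Lemma~\ref{lem:regular}.
Let $z_i$ have the entry $-1$ in the first $2k$ marked coordinates, and also in the last marked coordinate if $i\in S$.
All its other entries are $0$.

For $x\in B_k$, let $t$ be the number of marked coordinates in which $x$ is $1$, and put $u^x_i=u_i-\delta(z_i,x)$.
For every $i$ we have
\[
u^x_i=
\begin{cases}
b-t+1 & \text{if $x$ is $1$ in the last marked coordinate},\\
u_i-t & \text{otherwise}.
\end{cases}
\]
If $x\neq j$, then $t\in\{k,k+1\}$.
Hence $u^x\in\{b-t,b-t+1\}^m$ and $0\leq b-t\leq\lceil b/2\rceil$.
If $x=j$, then $t=2k+1$, and every entry of $u^x$ equals $b-2k\in\{0,1\}$.
In both cases $u^x$ has level at most $\lceil b/2\rceil$, which is less than $b$.

Apply the induction hypothesis to each $u^x$, to obtain a code $D_x$ and words $z^x_1,\ldots,z^x_m$.
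Substitute $D_x$ for $x$, and extend $z_i$ by $z_i^x$ on the block of $D_x$.
By Lemma~\ref{lem:sub}, the resulting code $D$ is tight, its length is divisible by $N$, and (2) and (3) hold.
The bound on $|D|$ follows from
\[
|B_k|=(2k+1)N+1\leq\lambda N+1\leq\lambda^3
\]
and $\lceil\log_2\lceil b/2\rceil\rceil=\lceil\log_2b\rceil-1$.
\end{proof}

\begin{theorem}\label{thm:almost}
Let $\lambda\geq2$ and $n\geq\lambda^{3\log_2\lambda+10}$.
Then $\bp(\lambda K_n)\in\{n-1,n\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lower}, it suffices to find a $\lambda$-code with $n$ words and length at most $n$.
Write $n\equiv m+1\pmod N$ with $0\leq m<N$.
By Theorem~\ref{thm:all} we may assume that $m\geq1$.

First we produce $m$ new words with the correct mutual conflict numbers.
Put $M=\lambda\binom m2$.
By Theorem~\ref{thm:all}, there is a tight $\lambda$-code $C_0$ of length divisible by $N$ with $M\leq|C_0|\leq M+N$.
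Choose $M$ of its words, and substitute $B$ for each of them.
We obtain a tight code $C_1$ with $M$ new blocks of coordinates, and
\[
|C_1|=|C_0|+MN\leq(M+1)(N+1)\leq\tfrac12\lambda N^2(N+1)\leq\tfrac12\lambda^7.
\]
Assign $\lambda$ of these blocks to each pair $i<l$ in $\{1,\ldots,m\}$, using every block once.
In the first coordinate of a block assigned to $i<l$, give $z_i$ the entry $1$ and $z_l$ the entry $-1$.
Let all the other entries of $z_1,\ldots,z_m$ be $0$.
Then $\delta(z_i,z_l)=\lambda$ for $i\neq l$.
A word $x\in C_1$ is non-zero on at most one of the $M$ blocks, so $\delta(z_i,x)\leq1$ for all $i$.
Hence the vector $u^x=(\lambda-\delta(z_i,x))_{i=1}^m$ has level at most $\lambda-1$.

Next we supply most of the conflicts between the new words and the old ones.
Apply Lemma~\ref{lem:level} with $b=\lambda-1$ to each $u^x$.
Substitute the resulting code for $x$, and extend the words $z_i$ by the resulting words.
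The appended entries of the $z_i$ are $0$ or $-1$, so we still have $\delta(z_i,z_l)=\lambda$.
We obtain a tight code $C_2$ of length divisible by $N$ with
\[
|C_2|\leq\tfrac12\lambda^{7+3\lceil\log_2(\lambda-1)\rceil}\leq\tfrac12\lambda^{3\log_2\lambda+10}.
\]
By Lemma~\ref{lem:sub}, for each $y\in C_2$ the vector $(\lambda-\delta(z_i,y))_{i=1}^m$ lies in $\{0,1\}^m$ or in $\{1,2\}^m$.
Thus there are $\varepsilon_0(y),\ldots,\varepsilon_m(y)\in\{0,1\}$ such that
\begin{equation}\label{eq:rest}
\delta(z_i,y)+\varepsilon_0(y)+\varepsilon_i(y)=\lambda\qquad(i=1,\ldots,m).
\end{equation}

Finally we append $m+1$ coordinates, numbered $0,\ldots,m$.
Extend $y\in C_2$ by $(-\varepsilon_0(y),\ldots,-\varepsilon_m(y))$.
Extend $z_i$ by the word which is $1$ in the coordinates $0$ and $i$, and $0$ elsewhere.
This creates no conflict inside $C_2$ and none among the $z_i$.
By \eqref{eq:rest}, all the extended words form a $\lambda$-code.
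It has $n_1=|C_2|+m$ words, and its length is $(|C_2|-1)+(m+1)=n_1$.

We have $n_1\equiv n\pmod N$, and $n_1\leq n$ because $m<\lambda^2$.
Substituting $B$ for one word increases both the size and the length by $N$.
Doing this $(n-n_1)/N$ times gives the required code.
\end{proof}

Let $g(\lambda)$ be the greatest common divisor of $T(\lambda)$.

\begin{theorem}\label{thm:gcd}
Let $\lambda\geq2$. Then $g(\lambda)$ divides $N(\lambda)$, and for all sufficiently large $n$,
\[
\bp(\lambda K_n)=
\begin{cases}
n-1 & \text{if $n\equiv1\pmod{g(\lambda)}$},\\
n & \text{otherwise}.
\end{cases}
\]
In particular, the conjecture holds for $\lambda$ if and only if $g(\lambda)=1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:all}, $N(\lambda)\in T(\lambda)$.
Since $T(\lambda)$ is closed under addition, it contains all large multiples of $g(\lambda)$, and it contains only multiples of $g(\lambda)$.
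The formula now follows from Theorem~\ref{thm:almost}.
\end{proof}

To show that $g(\lambda)=1$, we need tight codes of coprime lengths.
Part (1) of the next lemma is the affine plane of order $q$.
Part (2) rests on the classical generalized conference matrices over cyclic groups (see \cite{IS}).

\begin{lemma}\label{lem:plane}
Let $q$ be a prime power, and let $\mu,e,k$ be positive integers with $ek=q-1$.
\begin{enumerate}
\item If $q-1\in T(\mu)$, then $q^2-1\in T(\mu q)$.
\item If $k-1\in T(\mu)$ and $q\in T((e+1)\mu)$, then $(q+1)k-1\in T(\mu q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_0,\ldots,x_q$ be representatives of the one-dimensional subspaces of $\F_q^2$.

(1) Index the words of a tight $\mu$-code of length $q-1$ by $\F_q$.
To $a\in\F_q^2$ assign the concatenation of the words indexed by $a\cdot x_0,\ldots,a\cdot x_q$.
For $a\neq b$, exactly $q$ of these $q+1$ indices differ.
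We obtain a $\mu q$-code with $q^2$ words and length $q^2-1$.

(2) Let $H$ be the subgroup of order $e$ in $\F_q^*$.
Let $D$ be a tight $\mu$-code whose $k$ words are indexed by $\F_q^*/H$.
Let $E$ be a tight $(e+1)\mu$-code whose $q+1$ words are indexed by the one-dimensional subspaces of $\F_q^2$.
To each orbit $Ha$ of non-zero vectors we assign a word with $q+2$ blocks.
For $0\leq s\leq q$, block $s$ is the word of $D$ indexed by $(a\cdot x_s)H$ if $a\cdot x_s\neq0$, and it is zero otherwise.
The last block is the word of $E$ indexed by $\F_qa$.

If $b=ca$ with $c\in\F_q^*\setminus H$, then the words of $Ha$ and $Hb$ contain different words of $D$ in $q$ blocks, and they agree in the other two blocks.
Their conflict number is $\mu q$.
If $a$ and $b$ are linearly independent, then $a\cdot x_s$ and $b\cdot x_s$ are both non-zero for exactly $q-1$ values of $s$, and their ratio runs through $\F_q^*$.
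The ratio lies in $H$ for exactly $e$ values of $s$.
So the conflict number is
\[
(q-1-e)\mu+(e+1)\mu=\mu q.
\]
There are $(q+1)k$ words, and the length is $(q+1)(k-1)+q=(q+1)k-1$.
\end{proof}

\begin{theorem}\label{thm:primepower}
If $\lambda$ is a prime power, then $\bp(\lambda K_n)=n-1$ for all $n\geq\lambda^4$.
\end{theorem}
\begin{proof}
If $d_1,d_2\in T(\lambda)$ are coprime, then $T(\lambda)$ contains every integer which is at least $(d_1-1)(d_2-1)$, by Lemma~\ref{lem:sub}.
By Theorem~\ref{thm:all} we may take $d_2=\lambda^2-1$.
It suffices to find $d_1\in T(\lambda)$ coprime to $d_2$ with $d_1\leq\lambda^2+1$, for then $(d_1-1)(d_2-1)<\lambda^4$.

For $\lambda=2$, a conference matrix of order $6$ gives $d_1=5$ by Lemma~\ref{lem:had}.
Hence $T(2)$ contains $3$, $5$, and every integer which is at least $8$.
Thus it contains every prime power other than $2$, $4$, and $7$.

For $\lambda\notin\{2,4,7\}$, apply Lemma~\ref{lem:plane}~(2) with $q=\lambda$, $\mu=e=1$, and $k=\lambda-1$.
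This gives $d_1=\lambda^2-2$.
In particular, $7\in T(3)$.

For $\lambda=7$, apply the same lemma with $q=7$, $\mu=1$, $e=2$, and $k=3$.
Since $7\in T(3)$, this gives $d_1=23$, which is coprime to $48$.

For $\lambda=4$, a Hadamard matrix of order $8$ gives $d_1=7$, which is coprime to $15$.
\end{proof}

\begin{theorem}\label{thm:more}
The conjecture holds for $\lambda\geq 2$ in each of the following cases.
\begin{enumerate}
\item $2\lambda+1$ is a prime.
\item $\lambda=\mu q$, where the conjecture holds for $\mu$ and $2\mu$, and $q$ is a prime power which is sufficiently large in terms of $\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) There is a conference matrix of order $2\lambda+2$, so $2\lambda+1\in T(\lambda)$ by Lemma~\ref{lem:had}.
Every prime factor of $N(\lambda)$ is at most $\lambda+1$.
Hence $g(\lambda)=1$.

(2) For large $q$ we have $q-2,q-1\in T(\mu)$ and $q\in T(2\mu)$.
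By Lemma~\ref{lem:plane} with $e=1$, both $q^2-1$ and $q^2-2$ lie in $T(\lambda)$.
Hence $g(\lambda)=1$.
\end{proof}

\begin{remark}
The conjecture holds for all powers of $2$.
If it holds for $\mu,2\mu,\ldots,2^{s}\mu$, then by Theorem~\ref{thm:more}~(2) it holds for $\mu q,2\mu q,\ldots,2^{s-1}\mu q$ for every large prime $q$.
By iteration, it holds for infinitely many $\lambda$ with any prescribed positive number of distinct prime factors.
By Theorem~\ref{thm:gcd}, the full conjecture would follow if for each $\lambda$ one could find a single tight $\lambda$-code of length coprime to $N(\lambda)$.
We have not been able to do this in general.
\end{remark}

Table~1 lists the coprime lengths used in the proof of Theorem~\ref{thm:primepower} for the prime powers $\lambda\leq23$.
\begin{center}
{\small $
\begin{array}{c|ccccccccccccc}
\lambda & 2&3&4&5&7&8&9&11&13&16&17&19&23\\ \hline
d_1 & 5&7&7&23&23&62&79&119&167&254&287&359&527\\
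d_2 & 3&8&15&24&48&63&80&120&168&255&288&360&528
\end{array}
$}

\smallskip
Table 1: Coprime lengths of tight $\lambda$-codes
\end{center}

\end{document}
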